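\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Bounds on the Cutoff Dependence of the Critical Exponent $\nu$\\ of a Homogeneous Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation length exponent of a homogeneous Bose gas is studied at leading order in the derivative expansion, for an arbitrary monotone blocking function and without truncating the potential. We prove that $5/8\le\nu<\nu_{\max}$. The upper bound $\nu_{\max}\approx1.62$ is optimal and is given by a zero of a confluent hypergeometric function. For a gas with $O(N)$ symmetry we prove that $\nu=1-C/N+o(1/N)$ and find $C$ in closed form for every cutoff. A piecewise linear cutoff gives $C=0.7548$, against $3/4$ for Litim's optimized cutoff, and no cutoff gives more than $41/54$. Both sides of Litim's conjecture $\nu_{\rm opt}\le\nu\le1$ therefore fail: the upper one for every $N\ge1$, and the lower one for all large $N$.
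\end{abstract}

\maketitle

\section{Introduction}

Bose--Einstein condensation in a uniform interacting gas belongs to the three-dimensional $O(2)$ universality class. Its correlation length exponent is known accurately: lattice methods give $\nu=0.6717(1)$~\cite{lattice}, and the conformal bootstrap agrees~\cite{boot}. The transition is thus a good test of the nonperturbative renormalization group (RG)~\cite{wh,wett}, which reproduces this number at fourth order in the derivative expansion~\cite{depolsi}. At any finite order, however, the answer depends on the infrared cutoff function.

Andersen and Strickland~\cite{as} studied this dependence for the Bose gas at leading order, also called the local potential approximation. They truncated the potential to a polynomial and found values that oscillate around $\nu=0.73$. They also observed that a smooth power-law cutoff damps the oscillations. Other families of cutoffs were compared in Ref.~\cite{lps}.

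Litim~\cite{litim1} then introduced the optimized cutoff, which gives $\nu_{\rm opt}=0.7082$ for the $O(2)$ model~\cite{litim2}. This is the best value known at leading order, and it coincides with that of the Polchinski equation~\cite{litim3,morris05}. On the basis of an extensive numerical survey, Litim conjectured that
\beq\label{conj}
\nu_{\rm opt}\le\nu\le1
\eeq
for all cutoffs and all $O(N)$ models with $N\ge0$, the upper value being reached by the Callan--Symanzik cutoff~\cite{litim2,litim3}. The optimized cutoff is also selected by functional optimization~\cite{paw}. Balog {\it et al.}~\cite{balog} found no cutoff that improves on it for $N=1$, and noted that a proof was missing. We know of no earlier proof or counterexample for either side of Eq.~(\ref{conj}).

In this paper we treat all monotone cutoffs at once. We find the exact supremum of $\nu$ for each $N\ge1$ and show that it exceeds one. We prove a lower bound that is independent of the cutoff. We also determine the full cutoff dependence at order $1/N$, and give a cutoff whose exponent is smaller than $\nu_{\rm opt}$, and closer to the exact value, for all large $N$. All of these statements concern the leading order of the derivative expansion.

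The plan is the following. Section II introduces the flow equation and the class of cutoffs. In section III we define the fixed point and the exponent, and derive a comparison identity. The bounds and the $1/N$ formula are obtained in section IV, and section V contains a summary. The longer estimates are proved in four appendices.

\section{Flow Equation}

Consider bosons with $N/2$ internal states and the Euclidean Lagrangian
\beq
{\cal L}_E=\Psi^\dagger(\partial_\tau-\nabla^2-\mu)\Psi+g(\Psi^\dagger\Psi)^2 .
\eeq
The spinless gas has $N=2$, and large $N$ is a standard limit in the theory of the transition~\cite{bbz}. Our arguments hold for any real $N\ge1$.

The infrared cutoff $k$ is imposed by replacing $p^2$ with $p^2/f$ in the propagator. The blocking function $f$ depends on $z=p^2/k^2$. For $k^2\ll T$ only the static Matsubara mode contributes, and the effective potential $U(v)$ obeys~\cite{as,wett}
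\beq
k\partial_kU=\frac T2\int\frac{d^3p}{(2\pi)^3}\,k\partial_k\!\left(\frac{p^2}{f}\right)
\left[\frac{N-1}{p^2/f+U_v/v}+\frac1{p^2/f+U_{vv}}\right].
\eeq
We set $u=U/(Tk^3)$ and $\rho=v^2/(2Tk)$. A prime on a function of $\rho$ means $d/d\rho$. The transverse and longitudinal masses are $w=u'$ and $M=w+2\rho w'$. Using $f$ as the integration variable, as in Ref.~\cite{as}, we obtain
\beq\label{flow}
-k\partial_ku=3u-\rho u'+(N-1)F(w)+F(M),
\eeq
where $F$ is fixed up to an irrelevant constant by
\beq\label{Fp}
F'(w)=\frac1{4\pi^2}\int_0^1df\,\frac{\sqrt z}{(1+xw)^2},\qquad x=\frac fz .
\eeq

By a {\it cutoff} we mean a nondecreasing function $f$ that runs from $0$ to $1$, with $\int\sqrt z\,df<\infty$ and $x_{\max}=\sup x<\infty$. These conditions say that the regulator $p^2(1/f-1)$ grows with $k$, that the flow is finite, and that the propagator has a gap. They are met by the sharp cutoff, the usual exponential cutoffs, the power laws $p^m/(p^m+k^m)$ of Ref.~\cite{as} with $m\ge2$, and the optimized cutoff $f=\min(z,1)$.

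Constant rescalings of $w$ and $\rho$ do not change the exponents. We may therefore write
\beq\label{norm}
F'(w)=\av{(1+xw)^{-2}},\qquad\av1=\av x=1,
\eeq
where the brackets denote an average over $x$ with a positive weight. The optimized cutoff has all its weight at $x=1$. For $M\ge w>-1/x_{\max}$ we have $x(M-w)<1+xM$, and so
\beq\label{signs}
F'>0,\qquad F''<0,\qquad F'''>0,\qquad (M-w)|F''(M)|\le2F'(M).
\eeq

Both counterexamples come from a single family. Let $a=34^{-2/3}$ and $0<\lambda\le1$, and define
\beq\label{two}
f^{(\lambda)}(z)=\begin{cases}\min(z/\lambda,\,a),&z\le a,\\ \min(z,\,1),&z\ge a.\end{cases}
\eeq
Only the two linear pieces contribute to Eq.~(\ref{Fp}), which gives
\beq\label{twoF}
F'(w)\propto\frac{\sqrt\lambda}{(1+w/\lambda)^2}+\frac{33}{(1+w)^2}.
\eeq
The member $\lambda=1$ is the optimized cutoff.

\section{Fixed Points and the Linearized Flow}

We use the abbreviations
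\beq
D=F'(M),\qquad B=(N-1)F'(w)+F'(M),\qquad\sigma=\rho-B-4D .
\eeq
Differentiating Eq.~(\ref{flow}) with respect to $\rho$ gives the fixed point equation
\beq\label{fp}
2\rho Dw''+(B+2D-\rho)w'+2w=0 .
\eeq
A {\it Wilson--Fisher fixed point} is a smooth solution on $\rho\ge0$ with $w(0)>-1/x_{\max}$ and $w'>0$ that grows at most like a power. This is the type of solution found numerically in Ref.~\cite{litim2}. Our results apply to every such solution, so uniqueness is not needed.

In Appendix A we show that a Wilson--Fisher fixed point exists for each of the cutoffs~(\ref{two}) and each $N\ge1$. We also show that, for any cutoff, $w$ has a zero $\rho_0$ and
\beq\label{shape}
w''\ge0,\qquad\sigma w''\le w' .
\eeq
In particular $M$ increases, while $B$ and $D$ decrease.

A perturbation $\delta w=k^{-y}\psi(\rho)$ satisfies
\beq
L\psi\equiv(2\rho D\psi')'+(B-\rho)\psi'+(2+B')\psi=y\psi .
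\eeq
This is a Sturm--Liouville problem~\cite{morris98} with a weight $\Omega$ given by $\Omega'/\Omega=(B-\rho)/(2\rho D)$. The weight behaves as $\rho^{N/2}$ at the origin and decays at least exponentially. For every $j\ge1$ we have $L\rho^j\le[2-j+O(1/\rho)]\rho^j$ at large $\rho$. Hence the spectrum is discrete, and the eigenfunctions grow at most like powers. The largest eigenvalue $y_1$ has a positive eigenfunction, and $\nu=1/y_1$.

We need two standard consequences of Sturm's comparison theorem:
\begin{itemize}
\item[(a)] $y_1\le y$ if some positive $\chi$, regular at the origin, satisfies $L\chi\le y\chi$.
\item[(b)] $y_1\ge y$ if some positive $\chi$ satisfies $L\chi\ge y\chi$ on an interval and vanishes at its ends. The interval may be $(0,\infty)$, in which case power growth is allowed at infinity. Then $y_1>y$ unless $L\chi\equiv y\chi$.
\end{itemize}

Our test functions are built from the fixed point itself. Define
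\beq
H=\frac{\rho w''}{w'},\quad X=\frac\rho D,\quad n=\frac BD,\quad
b=\frac{\rho w'|F''(w)|}{D},\quad c=\frac{\rho w'|F''(M)|}{D},
\eeq
and $e=-\rho D'/D=(3+2H)c$. Then $\rho B'/D=-(N-1)b-e$. Equations~(\ref{signs}) and~(\ref{shape}) become
\beq\label{ineq}
H\ge0,\qquad n\ge N,\qquad0<c\le\min(b,1),\qquad(H-1)X\le(n+4)H .
\eeq
The derivative of Eq.~(\ref{fp}) reads
\beq\label{Hdot}
2\rho H'=-2H^2-(n+2-X)H-X+(2H+3)e+(N-1)b .
\eeq
For a positive function $\chi$ with $\rho\chi'/\chi=Q$, we have $(L-y)\chi={\cal E}\chi/X$, where
\[
{\cal E}=2\rho Q'+2Q^2+(n-X-2e)Q-(N-1)b-e+(2-y)X .
\]
We take $Q$ to be a function of $H$ and use Eq.~(\ref{Hdot}). This gives the comparison identity
\begin{align}\label{E}
{\cal E}={}&X\left[(H-1)Q_H-Q+2-y\right]+n\left[Q-HQ_H\right]+e\left[(2H+3)Q_H-2Q-1\right]\nonumber\\
&+(N-1)b\,(Q_H-1)+2Q^2-2H(H+1)Q_H ,
\end{align}
where subscripts denote derivatives. The cutoff enters only through $X$, $n$, $e$ and $b$, and it does so linearly.

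\section{Results}

We first derive the two bounds that hold at finite $N$, and then turn to large $N$.

\subsection{Lower Bound}

For every cutoff and every $N\ge1$,
\beq\label{lower}
\nu\ge\frac1{2-s},\qquad s=\min\left\{\frac{N+2}{N+8},\frac12\right\}.
\eeq
For $N\le4$ this says that $1/\nu$ never exceeds its one-loop value at $4-d=1$. For the spinless gas it gives $\nu\ge5/8$.

To prove Eq.~(\ref{lower}) we choose $\chi=(w')^s$ and $y=2-s$. Then $Q=sH$, and Eq.~(\ref{E}) reduces to
\beq
{\cal E}=-2s(1-s)H^2-2H\left[s-(3s-1)c\right]-\left[(1-s)(N-1)b-3(3s-1)c\right].
\eeq
Our choice of $s$ gives $0\le3s-1\le s$ and $3(3s-1)\le(1-s)(N-1)$. By Eq.~(\ref{ineq}) both brackets are nonnegative. Thus ${\cal E}\le0$, and rule (a) applies.

\subsection{Optimal Upper Bound}

Let ${\sf U}(\cdot,\cdot,\rho)$ be Tricomi's confluent hypergeometric function~\cite{dlmf}. Let $y_*$ be the largest root of
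\beq\label{ystar}
{\sf U}\left(y_*-2,\tfrac N2+1,\rho_c\right)=0,\qquad\rho_c=\tfrac N2+2 .
\eeq
We show that $1/2<y_*<1$, and that for every $N\ge1$
\beq\label{upper}
\nu<\frac1{y_*}\quad\mbox{for every cutoff},\qquad
\lim_{\lambda\to0}\nu\big[f^{(\lambda)}\big]=\frac1{y_*}.
\eeq
Hence $\nu_{\max}=1/y_*$ is the exact supremum, and the upper side of Eq.~(\ref{conj}) is false.

The origin of Eq.~(\ref{ystar}) is simple. As $\lambda\to0$, the first term of Eq.~(\ref{twoF}) acts as a hard floor for $w$. Above the floor $F'$ is constant, say $1/2$, and $L$ becomes
\beq
L_*=\rho\,\partial_\rho^2+\left(\tfrac N2+1-\rho\right)\partial_\rho+2 .
\eeq
The fixed point is proportional to $w_*=(\rho-\rho_c)^2-\rho_c$ for $\rho>\rho_c$, and lies on the floor for $\rho<\rho_c$. Perturbations must vanish at $\rho_c$. The largest Dirichlet eigenvalue of $L_*$ on $\rho>\rho_c$ is $y_*$, with eigenfunction $\psi_*={\sf U}(y_*-2,\frac N2+1,\rho)$. The function $\rho-\rho_c+1$ solves $L_*\psi=\psi$ and is positive for $\rho\ge\rho_c$, so $y_*<1$. Appendix C turns this picture into a proof of the limit in Eq.~(\ref{upper}).

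We now prove the inequality. Put $\theta=y_*-1/2$. On the limiting solution, $H=\rho/(\rho-\rho_c)$ takes each value in $(1,\infty)$ once. We define functions $r(H)$ and $m(H)$ on this range by
\beq\label{rdef}
\frac{\rho\psi_*'}{\psi_*}=H+\frac12+r(H),\qquad m=\frac{r+\theta}{H-1},
\eeq
and we set $r=-\theta$ for $H\le1$. In Appendix B we show that $r$ is continuous and that
\beq\label{rprop}
\theta>0,\qquad r<0,\qquad0\le r_H\le m\le\tfrac12-\theta,\qquad
c_0\equiv\tfrac12(N+1)-(N+6)\theta+2\theta^2>0 .
\eeq

Now take an arbitrary cutoff, and insert $Q=H+1/2+r(H)$ and $y=y_*$ in Eq.~(\ref{E}). The result is
\beq\label{E2}
{\cal E}=X\left[(H-1)r_H-r-\theta\right]+n\left[\tfrac12+r-Hr_H\right]
+e\left[1-2r+(2H+3)r_H\right]+(N-1)b\,r_H+G,
\eeq
with $G=\frac12+2r+2r^2+4Hr-2H(H+1)r_H$. The terms in $e$ and $b$ are nonnegative. The limiting solution has ${\cal E}=0$ with $e=b=0$, $n=N$ and $(H-1)X=(N+4)H$. Therefore
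\beq\label{model}
(N+4)H(r_H-m)+N\left[\tfrac12+r-Hr_H\right]+G=0\qquad(H>1).
\eeq

Where $H>1$, the first term of Eq.~(\ref{E2}) equals $(H-1)X(r_H-m)$. By Eqs.~(\ref{ineq}) and~(\ref{rprop}) it is at least $(n+4)H(r_H-m)$. Subtracting Eq.~(\ref{model}), we find
\beq
{\cal E}\ge(n-N)\left(\tfrac12+r-Hm\right)=(n-N)\left(\tfrac12-\theta-m\right)\ge0 .
\eeq
Where $H\le1$, the first term vanishes and
\beq
{\cal E}\ge N\left(\tfrac12-\theta\right)+\tfrac12-2\theta+2\theta^2-4H\theta\ge c_0>0 .
\eeq
The second case occurs near the origin, where $\chi\propto\rho^{1/2-\theta}$ vanishes. At large $\rho$ we have $H\le\rho/\sigma$, so $\chi$ grows at most like a power. Rule (b) gives $y_1>y_*$, as claimed.

For $N=2$, the recurrence relation of ${\sf U}$ in its first argument turns Eq.~(\ref{ystar}) into
\beq
2y-1=\cfrac{(1-y)(2-y)}{2y+1+\cfrac{y(1-y)}{2y+3-\cfrac{y(y+1)}{2y+5-\cfrac{(y+1)(y+2)}{2y+7-\cdots}}}}\;.
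\eeq
The root is $y_*\approx0.616$, where both sides equal $0.232$. This gives $\nu_{\max}\approx1.62$.

\subsection{Large $N$}

Fix a cutoff, normalized as in Eq.~(\ref{norm}), and let $q=\av{x^2}$. As $N\to\infty$,
\beq\label{C}
\nu=1-\frac CN+o\!\left(\frac1N\right),\qquad C=\av{\frac{6x+q(x-1)}{(1+x)^3}} .
\eeq
We give the calculation here and prove the error estimate in Appendix D.

As is customary at large $N$~\cite{wh,tl}, we use $w$ as the independent variable. With $\epsilon=1/(N-1)$ and $\varrho(w)=\epsilon\rho$, Eq.~(\ref{fp}) becomes
\beq\label{hodo}
\varrho-2w\varrho_w=F'(w)+\epsilon\,\partial_wF(M),\qquad M=w+\frac{2\varrho}{\varrho_w}.
\eeq
Here $H=-\varrho\varrho_{ww}/\varrho_w^2$ and $M_w=3+2H$. Writing $\psi=w'j(w)$, we have the exact relation
\beq\label{Lj}
\frac{(L-1)\psi}{w'}=-2wj_w+\epsilon\,\partial_w\left({\cal A}j_w-{\cal B}j\right),\qquad
{\cal A}=\frac{2D\varrho}{\varrho_w^2},\quad{\cal B}=\frac{2D}{\varrho_w}.
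\eeq

For $\epsilon=0$, the regular solution of Eq.~(\ref{hodo}) is
\beq\label{bar}
\bar\varrho(0)=1,\qquad\bar\varrho_w=\int_0^1dt\,|F''(wt^2)|,\qquad
\bar\varrho=1+2w-qw^2+\cdots .
\eeq
It has $M=1$ and $H=q/2$ at $w=0$. The leading eigenfunction is $j=1$, and the Sturm--Liouville weight is concentrated at $|w|\sim\sqrt\epsilon$. The first-order shift of the eigenvalue is therefore $-\epsilon{\cal B}_w(0)$. Since
\beq\label{Bw}
-{\cal B}_w=\frac{2|F''(M)|(3+2H)}{\varrho_w}-\frac{2DH}{\varrho},
\eeq
we obtain $C=(3+q)|F''(1)|-qF'(1)$, which is Eq.~(\ref{C}).

Published numerical results provide two checks. The sharp cutoff has $x$ uniformly distributed on $(0,2)$, and so $C=14/27$. This gives $\nu=0.974$, $0.990$ and $0.995$ for $N=20$, $50$ and $100$, which are the values found by Aoki {\it et al.}~\cite{aoki}. The Callan--Symanzik cutoff has $F'=(1+4w)^{-1/2}$ and $q=2$. The formula then gives $C=0$, in line with Litim's value $\nu=1$~\cite{litim2}.

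The optimized cutoff has $C=3/4$. Now take $\lambda=1/9$ in Eq.~(\ref{twoF}). After normalization, $x$ equals $25/27$ with weight $99/100$ and $25/3$ with weight $1/100$. Then $q=125/81$, and
\beq\label{beat}
C=\frac{99}{100}\cdot\frac{26775}{35152}+\frac1{100}\cdot\frac{3725}{49392}=0.7548\ldots>\frac34 .
\eeq
Consequently $\nu[f^{(1/9)}]<\nu_{\rm opt}$ for all sufficiently large $N$, and the lower side of Eq.~(\ref{conj}) is false as well. The exact coefficient is $32/(3\pi^2)=1.08$~\cite{zinn}, so the change is in the right direction.

No cutoff does much better. Let $V=q-1=\av{(x-1)^2}$ and $t=1+x$. Subtracting multiples of $\av{x-1}=0$, we can write Eq.~(\ref{C}) as
\beq\label{Cid}
C=\frac34+\av{(x-1)^2\,\frac{2A_1-VA_2}{8t^3}},\qquad A_1=x^2+x-8,\quad A_2=x^2+4x+7 .
\eeq
Where $A_1\le0$, the integrand is not positive. Where $A_1>0$, we have $V(2A_1-VA_2)\le A_1^2/A_2$, together with $A_1/A_2\le(t-3)/t$ and $A_1\le t(t-1)$. Hence
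\beq\label{Cmax}
C-\frac34\le\max_{t>3}\frac{(t-2)^2}{8t^3}=\frac1{108},\qquad\mbox{that is,}\quad C\le\frac{41}{54}=0.7592\ldots.
\eeq

Equation~(\ref{Cid}) also suggests why the numerical surveys favored the optimized cutoff. It maximizes $C$ among all cutoffs with $x_{\max}\le(\sqrt{33}-1)/2\approx2.37$. To do better, one needs a small number of modes whose propagator is several times the average.

\section{Summary and Discussions}

We have bounded the exponent $\nu$ at leading order in the derivative expansion over all monotone blocking functions. For the spinless Bose gas, $5/8\le\nu<\nu_{\max}\approx1.62$, and the upper bound cannot be lowered. At order $1/N$ the cutoff dependence is given by Eq.~(\ref{C}), and the supremum of the coefficient lies between $0.7548$ and $41/54$. In particular, no cutoff reproduces the exact coefficient. The family~(\ref{two}) starts at the optimized cutoff, improves on it at $\lambda=1/9$ when $N$ is large, and approaches the largest possible $\nu$ as $\lambda\to0$.

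Some questions remain open. We have not estimated how large $N$ must be for the improvement to occur. For $N=2$, we have not decided whether $0.7082$ is the minimum; the infimum lies between $5/8$ and that value. The regulators $p^2(1/f^{(\lambda)}-1)$ are continuous, nonnegative and monotone in $k$, and they satisfy the conditions imposed in Ref.~\cite{litim2}. They are not monotone in $p$, however, and our examples do not settle the narrower conjecture of Ref.~\cite{balog} for $N=1$. It would be interesting to sharpen Eq.~(\ref{lower}) by letting $Q$ depend on $X$ as well as on $H$, and to extend the method to second order in the derivative expansion.

\appendix

\section{Shape and Existence of the Fixed Point}

With $\Delta=\rho-(N-1)F'(w)$, Eq.~(\ref{fp}) can be written as
\beq\label{A1}
DM'=\Delta w'-2w .
\eeq
As long as $w'>0$, the coefficients $B$ and $D$ are bounded above, because $M\ge w\ge w(0)$. If $w$ stayed negative, Eq.~(\ref{fp}) would give $w''>0$ at large $\rho$. This is impossible for a bounded increasing function, so a Wilson--Fisher fixed point has a zero $\rho_0$.

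{\it Monotonicity of $M$.} Differentiating Eq.~(\ref{A1}) gives
\beq
(DM')'=\frac{\Delta M'}{2\rho}+w'\Gamma,\qquad
\Gamma=(N-1)\left[|F''(w)|w'+\frac{3F'(w)}{2\rho}\right]-\frac52 .
\eeq
We have $M'(0)>0$, so $\Gamma\le0$ at a first zero of $M'$. While $M'\le0$ we have $w''<0$, and $\Gamma$ cannot increase. Hence $M'\le0$ from that zero onward. This holds for any solution with $w'>0$.

For a Wilson--Fisher fixed point, such a zero would make $w$ bounded and $w'=O(\rho^{-3/2})$. Then $DM'\to-2w(\infty)<0$, so $M\to-\infty$. This contradicts $M\ge w$, and therefore $M'>0$.

{\it Convexity.} The derivative of Eq.~(\ref{fp}) has the form
\beq
2\rho Dw'''+h(\rho)w''+(1-K)w'=0,\qquad K=w'\left[(N-1)|F''(w)|+9|F''(M)|\right],
\eeq
with $h(0)>0$. Suppose that $w''<0$ on a maximal interval $(\rho_1,\rho_2)$. By Eq.~(\ref{A1}), $\rho w'>2w$, so $w$ grows at least like $\rho^2$ and $\rho_2$ is finite. The equation gives $K(\rho_1)\le1$, also if $\rho_1=0$, and $K(\rho_2)\ge1$. But $K$ is strictly decreasing on the interval, since $w'$ decreases and $F'''>0$. This contradiction shows that $w''\ge0$.

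{\it The bound on $w''$.} Let $Y=\sigma w''-w'$. Suppose that $\sigma$, $w'$ and $Y$ are all positive at some point of any solution. Then $w''>0$, so $B'$ and $D'$ are negative and $\sigma'\ge1$. The derivative of Eq.~(\ref{fp}) gives $2\rho Dw'''\ge Y$, and hence
\beq
Y'\ge\frac{\sigma Y}{2\rho D}.
\eeq
The three quantities thus remain positive, and $Y$ grows at least exponentially for as long as the solution exists. We call such a solution a runaway. A Wilson--Fisher fixed point is not a runaway, which completes the proof of Eq.~(\ref{shape}).

We record one consequence. With $\alpha=w/w'$, Eq.~(\ref{fp}) reads $2DH=\sigma+2D-2\alpha$. If $\sigma>2\alpha\ge0$, then $(\sigma-2\alpha)^2\le2DH\sigma\le2D\rho$. Therefore
\beq\label{A2}
0\le\sigma+2D-2\alpha=2DH\le2D+\sqrt{2D\rho}\qquad\mbox{for }w\ge0 .
\eeq

{\it Existence.} We use the shooting method, which has a long history in this problem~\cite{hh,felder}. For the cutoffs~(\ref{two}), $F$ is a sum of simple poles. We may take $F(\infty)=0$, and $F\to-\infty$ as $w\downarrow-P$, where $P=1/x_{\max}$. Each $w_0\in(-P,0)$ determines a regular solution with $w(0)=w_0$ and $w'(0)>0$, which depends continuously on $w_0$.

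Let $I$ be the set of $w_0$ for which $w'$ reaches zero, and $J$ the set that produces a runaway first. These sets are disjoint, and $J$ is open. At a first zero of $w'$, Eq.~(\ref{fp}) forces $w>0$ and $w''<0$, so $I$ is open too. For small $|w_0|$ the solution is close to a rescaled copy of $-w_*$, which has a nondegenerate maximum. Thus $I$ is not empty.

Next, $I$ contains no points close to $-P$. The function $E=(N-1)F(w)+F(M)$ obeys $E'=\rho w'-2w$. For $w_0\in I$, we integrate up to the zero $\rho_0$ of $w$ and find
\[
NF(0)-NF(w_0)\le E(\rho_0)-E(0)=-3\int_0^{\rho_0}w\,d\rho\le3P\rho_0 .
\]
So $\rho_0$ is large when $w_0$ is close to $-P$. At $\rho_0$ we have $D\le F'(0)$, $B\le NF'(0)$ and $\sigma w''/w'=\sigma(\sigma+2D)/(2\rho_0D)$. This exceeds one for large $\rho_0$, which would put $w_0$ in $J$.

It follows that $I$ has a boundary point in $(-P,0)$, and this point lies in neither $I$ nor $J$. The corresponding solution has $w'>0$, and $w''\le w'/\sigma$ wherever $\sigma>0$. Suppose that it ends at a finite $\rho_e$. Then $M$ is unbounded, so by the first step it increases to infinity, and $D\to0$. There are two cases.
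\begin{itemize}
\item If the increasing function $\Delta$ is positive somewhere, then $\sigma=\Delta-5D$ is bounded below by a positive constant near $\rho_e$. This keeps $w'$ bounded, a contradiction.
\item If $\Delta\le0$ throughout, then Eq.~(\ref{A1}) gives $w<0$ and $[F(M)]'\le2P$. Hence $M\ge{\rm const}/(\rho_e-\rho)$. Then $w'$ is not integrable, which contradicts $w<0$.
\end{itemize}
The solution is therefore global, and $w''\le w'/\sigma$ bounds it by a power.

\section{The Function $r(H)$}

Write $\psi_*=\sqrt\rho\,(\rho-\rho_c)\,j(\rho)$, so that $j>0$ and $r=\rho j'/j$. The equation $L_*\psi_*=y_*\psi_*$ becomes
\beq
(\rho\,\Pi j')'=\left[\theta-\frac{N+1}{4\rho}\right]\Pi j,\qquad
\Pi=\rho^{N/2+1}e^{-\rho}(\rho-\rho_c)^2 .
\eeq
The function $\rho\,\Pi j'$ vanishes at $\rho_c$ and at infinity, and the bracket is increasing. The bracket must therefore change sign once, from negative to positive. This shows that $\theta>0$ and $r<0$. The double zero of $\Pi$ gives $r\to0$ as $\rho\to\rho_c$. The asymptotic series of ${\sf U}$ gives $r=-\theta+O(1/\rho)$ at infinity.

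Set $\xi=H-1=\rho_c/(\rho-\rho_c)$. Then $m$ has an asymptotic power series at $\xi=0$, and $\xi m\to\theta$ as $\xi\to\infty$. Equation~(\ref{model}) can be put in either of the forms
\begin{align}
2H\xi\,r_H&=-(N+4)Hm+\tfrac12(N+1)+(N+2+4H)r+2r^2,\label{B1}\\
2H\xi^2m_H&=(1+m)\left(2\xi^2m-4\theta\xi\right)-(N+4)m+c_0 .\label{B2}
\end{align}

At $\xi=0$ we find $m=c_0/(N+4)$. Since $0<\theta<1/2$, we have $-2<c_0\le(N+4)(1/2-\theta)$. Thus $m$ starts in the interval $(-1,1/2-\theta]$. It cannot reach $-1$, because the right side of Eq.~(\ref{B2}) is positive there.

At $\xi=0$ we also find $m_H=-4\theta(1+m)/(N+4)<0$. At a first zero of $m_H$, differentiation of Eq.~(\ref{B2}) would give $2H\xi^2m_{HH}=4(1+m)r<0$, which is impossible. Hence $m$ is decreasing, and $r_H=m+\xi m_H\le m$. Because $m$ is positive at large $\xi$, it is positive everywhere. In particular $c_0>0$.

It remains to show that $r_H\ge0$. This holds near $\xi=0$, where $r_H\to m>0$. At a zero of $r_H$, Eq.~(\ref{B1}) shows that $r_{HH}$ has the sign of $(N+4)m/\xi+4r$. A maximal interval on which $r_H<0$ must be bounded, since $r<0$ and $r\to0$. The last expression would then be nonpositive at its left end and nonnegative at its right end. But the expression is strictly decreasing on such an interval. This completes the proof of Eq.~(\ref{rprop}).

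\section{The Limit $\lambda\to0$}

We already know that $y_1>y_*$. Given $y\in(y_*,1)$, we must show that $y_1\le y$ for small $\lambda$. After rescaling,
\beq
F'(w)=\frac1{2(1+\lambda w)^2}+\frac{\sqrt\lambda}{66(1+w)^2},\qquad w>-1 .
\eeq
All bounds below are uniform as $\lambda\to0$.

{\it The region $\rho\ge\rho_0$.} By Eq.~(\ref{A2}), $\rho_0$ is bounded. Convexity gives $w'(\rho_0/2)\le2/\rho_0$, so $M(\rho_0/2)\le2$. Integrating Eq.~(\ref{A1}) from $\rho_0/2$ to $\rho_0$ gives $F(M(\rho_0))\le F(2)+2\rho_0$. Thus $M(\rho_0)$ is bounded, and $D\ge1/2-o(1)$ on $[0,\rho_0]$. It follows that $\rho_0\ge B+2D\ge1$ and that $w'(\rho_0)$ is bounded.

For $\rho\ge\rho_0$, the inequality $w''\le w'/(2D)$ keeps $M$ bounded on bounded intervals. On these intervals $D\to1/2$ and $B\to N/2$. Any limit of $w/w'(\rho_0)$ is annihilated by $L_*$. By Eq.~(\ref{shape}) it grows at most like a power, so it is a multiple of $w_*$. Hence $\rho_0\to\rho_c+\sqrt{\rho_c}$.

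{\it The region $\rho_c<\rho\le\rho_0$.} For $\rho<\rho_0$ the function $\alpha=w/w'$ is negative, and
\beq\label{C1}
1\le\alpha'=1+\frac{\alpha(B+2D-\rho+2\alpha)}{2\rho D}\le1+\frac{|\alpha|(\rho+2|\alpha|)}{2\rho D}.
\eeq
Suppose that $|\alpha|\le A$ at a point $\bar\rho\in[\rho_c,\rho_0]$. Then $|\alpha|\le2A$ on $[\bar\rho-\ell,\bar\rho]$, where $\ell>0$ depends only on $A$ and $N$. Since $w'/w=1/\alpha$ and $|w|<1$, we get $|w(\bar\rho)|\le e^{-\ell/(2A)}$. So $w$ stays away from $-1$ on $[\bar\rho,\rho_0]$, and there $D\to1/2$ and $B\to N/2$.

We can therefore pass to the limit in Eq.~(\ref{C1}) for as long as $\alpha$ is bounded. For each fixed $\rho_1$ slightly above $\rho_c$, we conclude that
\beq\label{C2}
\alpha\to\frac{w_*}{w_*'},\qquad D\to\frac12,\qquad B\to\frac N2\qquad\mbox{at }\rho=\rho_1 .
\eeq
The limit of $|\alpha(\rho_1)|$ diverges as $\rho_1\downarrow\rho_c$. We take $\rho_1$ so close to $\rho_c$ that $|\alpha|>108\rho$ on all of $[0,\rho_1]$ for small $\lambda$. This is possible because $\alpha$ is increasing.

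{\it The eigenfunction for $\rho\le\rho_1$.} The regular solution of $L\psi=y\psi$ is $\psi=\phi'$, where
\[
2\rho D\phi''+(B-\rho)\phi'+(3-y)\phi=0 .
\]
The ratio $\beta=\phi/\phi'$ obeys
\beq
\beta'=1+\frac{\beta\left[B-\rho+(3-y)\beta\right]}{2\rho D},\qquad\beta(0)=-\frac B{3-y}.
\eeq
Since $\alpha(0)=-(B+2D)/2$, we have $\beta<\alpha/9$ at the origin. Convexity gives $3D\le2|\alpha|+\rho$. At a point where $\beta=\alpha/9$, we would therefore have
\beq
\left(\beta-\frac\alpha9\right)'\le\frac89-\frac{|\alpha|\left(\frac53|\alpha|-2D\right)}{18\rho D}\le\frac89-\frac{|\alpha|}{108\rho}<0 .
\eeq
So $\beta<\alpha/9$ on $[0,\rho_1]$. Moreover $\beta$ cannot run to $-\infty$, because $\beta'>0$ for large $|\beta|$. Hence $\psi$ has no zero on $[0,\rho_1]$, and
\beq\label{C3}
2\rho D\,\frac{\psi'}\psi=\rho-B-(3-y)\beta\ge\rho-B+\frac29|\alpha|\qquad\mbox{at }\rho=\rho_1 .
\eeq

{\it The eigenfunction for $\rho\ge\rho_1$.} Choose $\tilde y\in(y_*,y)$ and let $\chi={\sf U}(\tilde y-2,\frac N2+1,\rho)$. This function is positive for $\rho\ge\rho_c$. Its second derivative is $(2-\tilde y)(1-\tilde y){\sf U}(\tilde y,\frac N2+3,\rho)>0$. The equation $L_*\chi=\tilde y\chi$ then gives $\chi'(\rho_c)>0$, so $\chi'>0$ for $\rho\ge\rho_c$. Since $B$ and $D$ decrease, Eq.~(\ref{C2}) implies
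\[
L\chi\le\tilde y\chi+o(1)(\rho\chi''+\chi')\le y\chi\qquad(\rho\ge\rho_1).
\]
By Eqs.~(\ref{C2}) and~(\ref{C3}), $\psi'/\psi>\chi'/\chi$ at $\rho_1$ if $\rho_1$ is close enough to $\rho_c$ and $\lambda$ is small. Sturm's theorem then shows that $\psi$ has no zero beyond $\rho_1$ either. By rule (a), $y_1\le y$.

\section{Error Estimate at Large $N$}

{\it Convergence of $\varrho$.} Equation~(\ref{A2}) at $w=0$ gives $\varrho(0)\to1$. Convexity gives $-w(0)\ge\rho_0w'(0)$, and Eq.~(\ref{fp}) at the origin gives $(N+2)F'(w(0))w'(0)=-2w(0)$. Together they yield $F'(w(0))\ge2\rho_0/(N+2)$, which tends to $2$. Hence $\varrho$ is defined on a fixed half-line $w\ge-\eta_0$ for large $N$. It is positive, increasing and concave there, so every sequence has a locally uniformly convergent subsequence.

For $w>0$, the last term of Eq.~(\ref{hodo}) is $\epsilon D(3+2H)$, and it tends to zero by Eq.~(\ref{A2}). The limit is therefore $\bar\varrho+{\rm const}\cdot\sqrt w$. The constant vanishes, because a concave function is Lipschitz at interior points.

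By concavity, $\varrho_w$ is now bounded below for $w\le1$, so $M$ is bounded there. Thus $\epsilon\,\partial_wF(M)\to0$ as a distribution for $w<0$, and the same argument identifies the limit with $\bar\varrho$. Concavity also implies that $\varrho_w\to\bar\varrho_w$ locally uniformly. Consequently $M$, $D$ and $\kappa=\varrho_w^2/\varrho$ converge locally uniformly. The limit of $\kappa$ at $w=0$ is $4$.

{\it Convergence of $H$.} Fix $\delta>0$. We claim that $|H-q/2|\le\delta$ on a fixed neighborhood of $w=0$ for all large $N$. Let $H_\pm=q/2\pm\delta$ and $\omega=H-H_\pm$. The derivative of Eq.~(\ref{hodo}) can be written as
\beq\label{D1}
2\epsilon D\,\omega_w=\gamma\,\omega-\Sigma,\qquad
\Sigma=\varrho_w+F''(w)-2w\kappa H_\pm-\epsilon|F''(M)|(3+2H_\pm)^2,
\eeq
where $\gamma$ is a continuous function. We use $\varrho_{ww}=-\kappa H$, $\kappa_w=-\kappa(1+2H)\varrho_w/\varrho$ and $F'''(0)=6q$. On $|w|\le\eta$ this gives
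\beq
\Sigma_w=\mp12\delta-4\omega+o(1)(1+|\omega|),
\eeq
where $o(1)$ is small when $\eta$ is small and $N$ is large.

Take the upper sign. Then $\Sigma$ decreases wherever $\omega\ge0$. Suppose that $\omega>0$ at a point $w_1$ with $|w_1|\le\eta/2$. If $\Sigma(w_1)\le0$, Eq.~(\ref{D1}) prevents $\omega$ from vanishing on $[w_1,\eta]$. If $\Sigma(w_1)>0$, it prevents $\omega$ from vanishing on $[-\eta,w_1]$. In either case $H>H_+$ on $[\eta/2,\eta]$ or on $[-\eta,-\eta/2]$.

However, the mean of $\kappa H=-\varrho_{ww}$ over these intervals converges to that of $-\bar\varrho_{ww}$, which is $2q+O(\eta)$. For small $\eta$ this is a contradiction. The lower sign is treated in the same way, and the claim follows.

{\it The eigenvalue.} By the claim and Eq.~(\ref{Bw}), for each $\delta>0$ there is an $\eta\in(0,1/4)$ with the following property. On $|w|\le\eta$ and for all large $N$, the functions ${\cal A}$, ${\cal A}_w$ and ${\cal B}$ are bounded, and $|{\cal B}_w+C|\le\delta$.

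For the lower bound we insert $j=1-(w/\eta)^4$ in Eq.~(\ref{Lj}). The right side is at least
\[
8(w/\eta)^4-\epsilon\,O(w^2)+\epsilon(C-\delta)j .
\]
The sum of the first two terms is negative only for $w^2=O(\epsilon)$, where it is $O(\epsilon^2)$ and $j\ge1/2$. Rule (b) gives $y_1\ge1+\epsilon(C-2\delta)$ for large $N$.

For the upper bound we put $y=1+\epsilon(C+2\delta)$ and show that the regular solution $\psi=w'j$ has no zero. The variable $Z=\rho D\psi'/\psi$ starts at zero and obeys
\beq
2\rho Z'=-\frac ZD\,(2Z+B-\rho)-\rho B'-(2-y)\rho .
\eeq
For $w\le-\eta$ we have $F'(w)\ge1+2\eta$ and $\rho\le\rho_0=(N-1)[1+o(1)]$. For large $N$ it follows that
\[
B-\rho-10/\eta\ge\eta(N-1)F'(w),\qquad\rho D\le2(N-1)F'(w).
\]
Hence $Z'>0$ at $Z=-5/\eta$, and $Z$ stays above this value. So $\psi$ has no zero for $w\le-\eta$, and $j_w/j$ at $w=-\eta$ is bounded below uniformly in $N$.

On $|w|\le\eta$ we compare $j$ with $\hat\jmath=\exp(\Lambda w^4)$. We fix $\Lambda$ so large that $\hat\jmath_w/\hat\jmath<j_w/j$ at $w=-\eta$, and $\hat\jmath_w/\hat\jmath>\varrho_w/\varrho$ at $w=\eta$. For $\hat\jmath$, the right side of Eq.~(\ref{Lj}) is at most
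\[
\left[-8\Lambda w^4+\epsilon\,O(w^2)+\epsilon(C+\delta)\right]\hat\jmath\le(y-1)\hat\jmath .
\]
By Sturm's theorem, $j$ has no zero on this interval, and $j_w/j>\varrho_w/\varrho$ at $w=\eta$.

Finally, for $w\ge\eta$ we compare $j$ with $\varrho$. For this function the right side of Eq.~(\ref{Lj}) is exactly $-2w\varrho_w=-(2\alpha/\rho)\varrho$. Equation~(\ref{A2}) gives $2\alpha/\rho\ge1-F'(\eta)-o(1)$ uniformly on $w\ge\eta$, and this exceeds $1-y$ for large $N$. So $\psi$ has no zero here either, and rule (a) gives $y_1\le y$. Since $\delta$ was arbitrary, Eq.~(\ref{C}) follows.

\end{document}
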